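\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Cylindrical solutions in braneworld gravity and their singular bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the static, cylindrically symmetric vacuum equations on a Randall-Sundrum brane for arbitrary dark energy $U$ and dark pressure $P$. We then construct the five-dimensional bulk over its whole depth by a convergent iteration. The construction applies when the Weyl term on the brane is large compared with $\ell^2/L^4$, where $\ell$ is the AdS radius and $L$ is the scale on which the brane metric varies. Apart from two exceptional equations of state, the bulk is proved to end in a naked curvature singularity, whose depth and Kasner exponents we compute. The known solutions with $2U+P=0$ and infinite radial extent have such a singularity for every $\ell$. The same proof shows that the tidal Reissner-Nordstr\"om black hole has a singular bulk whenever its tidal charge exceeds, in modulus, a universal multiple of $\ell^2$.
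\end{abstract}
\maketitle

\section{Introduction}

In the second Randall-Sundrum model \cite{RS} our universe is a 3-brane in a five-dimensional bulk with a negative cosmological constant. The field equations on the brane contain a projection $\mathcal E_{\mu\nu}$ of the bulk Weyl tensor which they do not determine \cite{SMS}. Exact solutions are therefore usually found by choosing an equation of state for the dark energy $U$ and dark pressure $P$ that make up $\mathcal E_{\mu\nu}$. In spherical symmetry the choice $2U+P=0$ gives the tidal Reissner-Nordstr\"om black hole \cite{DMPR}, and other choices are treated in \cite{HM}. In cylindrical symmetry Khoeini-Moghaddam and Nouri-Zonoz \cite{KN} found three families with $2U+P=0$. They left open both the general equation of state and the bulk of their solutions.

The bulk decides whether a brane solution is acceptable. For $\mathcal E_{\mu\nu}=0$ it is a warped product \cite{CHR}. In general the Cauchy-Kovalevskaya theorem provides it only close to the brane \cite{SW}, where it has been studied with truncated series \cite{series}. Chamblin, Reall, Shinkai and Shiromizu \cite{CRSS} evolved the tidal black hole numerically and found that Gaussian coordinates break down at a finite depth. They suspected a curvature singularity but could not test this, and the bulk is still described as unknown \cite{AT}.

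Related results come from the AdS/CFT correspondence. Homogeneous anisotropic stresses generically give an exact bulk with a timelike Kasner singularity \cite{Ren}, and it has been argued that singularities of this kind are the generic outcome of radial evolution \cite{ShW}. Janik and Peschanski \cite{JP} found, at leading order in a late-time expansion, that regularity of the bulk selects a perfect fluid among boost-invariant flows. Their idea of approximating the bulk locally by a homogeneous solution is our starting point.

In this paper we address both questions left open in \cite{KN}. The brane equations are solved in general in Sec.~III by elementary means. The main result is derived in Secs.~IV and V. Let $E=(\mathcal E_{\mu\nu}\mathcal E^{\mu\nu})^{1/2}$, let $\ell$ be the AdS radius, and let the brane metric be analytic on a scale $L$. If $E\gg\ell^2/L^4$ and the brane Ricci eigenvalues $R^i{}_i$ stay away from positive multiples of $(-3,1,1,1)$ and its permutations, then the exact bulk ends in a naked singularity. Its depth and Kasner exponents are
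\begin{equation}\label{main}
y_*=\frac{\ell}{4}\ln\frac{8\sqrt3}{\ell^2E},\qquad
p_i=\frac14-\frac{\sqrt3}{2}\,\frac{R^i{}_i}{E},
\end{equation}
up to errors which we bound. The proof covers spherical symmetry too. In Sec.~VI we apply it to the solutions of \cite{KN} and \cite{DMPR}.

\section{Field equations on the brane and in the bulk}

The bulk obeys ${}^{(5)}R_{AB}=-4g_{AB}/\ell^2$. Write its metric as $N^2d\tau^2+h_{\mu\nu}dx^\mu dx^\nu$, with $\tau$ increasing away from the brane, and let $K_{\mu\nu}=\partial_\tau h_{\mu\nu}/2N$. The field equations become
\begin{align}
\partial_\tau K^\mu{}_\nu&=N\Big(R^\mu{}_\nu-KK^\mu{}_\nu+\frac4{\ell^2}\delta^\mu_\nu\Big)-\nabla^\mu\nabla_\nu N,\label{evol}\\
K^2-K_{\mu\nu}K^{\mu\nu}&=R+\frac{12}{\ell^2},\qquad \nabla_\mu K^\mu{}_\nu=\nabla_\nu K,\label{constr}
\end{align}
where $R_{\mu\nu}$ and $\nabla$ belong to $h_{\mu\nu}$. On an empty $Z_2$-symmetric brane with the Randall-Sundrum tension, the junction condition is
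\begin{equation}\label{junction}
K^\mu{}_\nu=-\delta^\mu_\nu/\ell .
\end{equation}
The constraints (\ref{constr}) then reduce on the brane to $R=0$, and $R_{\mu\nu}=-\mathcal E_{\mu\nu}$ there \cite{SMS}.

For the metrics below the Ricci tensor is diagonal. The index $i$ runs over $0,1,2,3$, with $1$ the radial direction. The indices $j,n$ run over $0,2,3$, and all sums over these indices are written explicitly. In particular $E^2=\sum_i(R^i{}_i)^2$. When $R^2{}_2=R^3{}_3$, as assumed in \cite{KN}, one writes
\begin{equation}\label{UP}
R^\mu{}_\nu=\kappa^4\,{\rm diag}\Big(-U,\frac{U+2P}3,\frac{U-P}3,\frac{U-P}3\Big),
\end{equation}
where $\kappa$ is the ratio of the five- and four-dimensional couplings.

\section{Static cylindrically symmetric solutions}

Consider the line element
\begin{equation}\label{brane}
ds^2=-e^{2a_0}dt^2+e^{2a_1}dx^2+e^{2a_2}dz^2+e^{2a_3}d\phi^2 ,
\end{equation}
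with $a_i=a_i(x)$. Setting $a=\sum_ja_j$, we have
\begin{equation}\label{ricci}
R^j{}_j=-e^{-2a_1}\big[a_j''+a_j'(a'-a_1')\big],\qquad
R^1{}_1=-e^{-2a_1}\Big[a''+\sum_ja_j'^2-a_1'a'\Big].
\end{equation}
In the harmonic coordinate $a_1=a$, which is Bronnikov's device for fluid cylinders \cite{Bron}, the equation $R=0$ reads
\begin{equation}\label{R0}
a''=\sum_{j<n}a_j'a_n' .
\end{equation}
Any three functions with sum $a'$ can be written as
\begin{equation}\label{gen}
a_0'=\frac{a'-2\Delta}3,\qquad a_2'=\frac{a'+\Delta}3+\gamma,\qquad a_3'=\frac{a'+\Delta}3-\gamma ,
\end{equation}
and (\ref{R0}) becomes
\begin{equation}
\Delta^2=a'^2-3a''-3\gamma^2 .
\end{equation}
The general solution is thus obtained by choosing any $a(x)$ and $\gamma(x)$ for which $\Delta$ is real and smooth, and integrating (\ref{gen}). It has the form (\ref{UP}) exactly when $\gamma$ is constant, and then
\begin{equation}
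\kappa^4U=\tfrac13e^{-2a}(a''-2\Delta'),\qquad \kappa^4P=\tfrac13e^{-2a}(4a''+\Delta').
\end{equation}

Every linear equation of state can be solved in closed form. Let $R^i{}_i=w_iE$, with $E>0$ and constants obeying $\sum w_i=0$ and $\sum w_i^2=1$. This includes any constant ratio of $P$ to $U$. Define $\Phi$ by $\Phi''=e^{2a}E$. Then $a_j'=b_j-w_j\Phi'$ with constants $b_j$, and (\ref{R0}) gives
\begin{equation}\label{riccati}
w_1\Phi''=\sum_{j<n}(b_j-w_j\Phi')(b_n-w_n\Phi').
\end{equation}
If $w_1=0$, the right side is a quadratic in $\Phi'$ with leading coefficient $-1/2$. Then $\Phi'$ is constant, contradicting $E>0$. So $w_1\ne0$, and (\ref{riccati}) has the form $\Phi''=\alpha_2\Phi'^2+\alpha_1\Phi'+\alpha_0$ with constant coefficients. This is linear if $\alpha_2=0$. Otherwise $X=e^{-\alpha_2\Phi}$ obeys $X''-\alpha_1X'+\alpha_0\alpha_2X=0$. In both cases the metric is elementary.

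\section{The bulk solution}

We now take the brane metric to be $L^2$ times (\ref{brane}), where $L$ is a length and $x$ is any dimensionless radial coordinate. The metric is analytic near $x=0$ and has $R=0$. We put $k=0$ in the cylindrical case. The spherical case, $k=1$, has $a_3=a_2$ and $dz^2+d\phi^2$ replaced by the metric of the unit sphere. Let
\begin{equation}
E_0=E(0)>0,\qquad r_i(x)=\frac{R^i{}_i}{E_0},\qquad
\epsilon=\frac{\ell}{L^2\sqrt{E_0}},\qquad \eta=\ell\sqrt{E_0},\qquad\tau_0=\eta^2 .
\end{equation}
We assume, for some constant $B>1$, that
\begin{itemize}
\item[(A)] the functions $e^{-2a_1}$, $e^{-2a_1}a_i'$, $ke^{-2a_2}$ and $r_i$ extend holomorphically to the disc $|x|<1$ with modulus at most $B$, and $L^2E_0\le B$;
\item[(B)] the numbers $p_i$ of (\ref{main}) satisfy $p_i\le1-1/B$ at $x=0$.
\end{itemize}
The $p_i$ always obey $\sum p_i=\sum p_i^2=1$, so (B) only excludes a neighbourhood of $(1,0,0,0)$ and its permutations. For the form (\ref{UP}) these exceptional values correspond to $P=0$ with $U>0$, and to $P=4U$ with $U<0$.

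Throughout, $C$, $c>0$ and the constants implied by $O(\cdot)$ depend only on $B$, and $\epsilon$ is small in terms of $B$. Note that $\eta\le B\epsilon$.

\emph{The equations.} For $\tau\ge\tau_0$ we seek the bulk in the form
\begin{equation}\label{bulk}
ds^2_{\rm bulk}=N^2d\tau^2+L^2\sqrt{\frac{\tau_0}{\tau}}\,
\big(-e^{2A_0}dt^2+e^{2A_1}dx^2+e^{2A_2}dz^2+e^{2A_3}d\phi^2\big),
\end{equation}
where
\begin{equation}
A_i=a_i+u_i(\tau,x),\qquad \psi=\sum_iu_i,\qquad N=\frac{\ell e^{\psi}}{4\tau}.
\end{equation}
The lapse is proportional to the volume element of the slices. As in cosmology \cite{Garf}, this harmonic slicing moves a Kasner singularity to $\tau=\infty$ for all $x$ at once.

Let a dot denote $\partial_\tau$ and put $v_i=u_i-\frac14\ln(\tau/\tau_0)$, so that $K^i{}_i=\dot v_i/N$. The brane metric and (\ref{junction}) are reproduced at $\tau_0$ if
\begin{equation}\label{data}
u_i=\dot u_i=0\qquad(\tau=\tau_0).
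\end{equation}
Since $\dot N/N=\sum\dot v_i=NK$, equation (\ref{evol}) becomes
\begin{equation}\label{u}
\ddot u_i=\frac{e^{2\psi}-1}{4\tau^2}+\frac{\epsilon F_i}{16\,\tau^{3/2}} .
\end{equation}
Here, with $A=\sum_jA_j$, $k_0=0$ and $k_2=k_3=k$,
\begin{align}
F_j&=-e^{2\psi-2A_1}\big[A_j''+A_j'(A'-A_1'+\psi')\big]+k_je^{2\psi-2A_j},\nonumber\\
F_1&=-e^{2\psi-2A_1}\Big[A''+\psi''+\sum_jA_j'^2+\psi'^2-A_1'(A'+\psi')\Big].\label{F}
\end{align}
The explicit derivatives of $\psi$ come from $\nabla^\mu\nabla_\nu N$. Let $F=\sum F_i$, and let $F_R$ be the same sum with those derivatives omitted. With $\sigma_i=u_i-\psi/4$, the first constraint in (\ref{constr}) is $\mathcal H=0$, where
\begin{equation}\label{H}
\mathcal H=\frac34\Big(\dot\psi-\frac1\tau\Big)^2-\sum_i\dot\sigma_i^2-\frac{3e^{2\psi}}{4\tau^2}-\frac{\epsilon F_R}{16\,\tau^{3/2}} .
\end{equation}

We need two properties of (\ref{F}). First, at $u=0$ one has $F_i=L^2E_0r_i$ and $F=F_R=0$. Second, $F_i$ and $F_R$ are sums of terms
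\begin{equation}\label{structure}
e^{2\psi-2u_m}\times\big(1,\ u',\ u'u'\ \text{or}\ u''\big),
\end{equation}
with coefficients that are holomorphic and bounded on $|x|<1$. This follows from (A), because the terms containing no derivative of $u$ combine into $L^2R^i{}_i$ and $ke^{-2a_2}$.

For small $\tau$ the trace of (\ref{u}) has a mode growing like $\tau^2$, which obstructs uniform estimates. We remove it by adding $\chi\mathcal H$ to the right side of the equation for $\ddot\psi$, where $\chi=1$ for $\tau\le1$ and $\chi=0$ for $\tau>1$. We show afterwards that $\mathcal H$ vanishes. For $Y=(\sigma_i,\psi)$ the modified system is
\begin{equation}\label{system}
\ddot Y=\mathcal N[Y]+\epsilon\tau^{-3/2}\mathcal F[Y],\qquad
\mathcal F=\tfrac1{16}\big(F_i-\tfrac14F,\ F-\chi F_R\big).
\end{equation}
The $\sigma$ components of $\mathcal N$ are zero, and
\begin{equation}\label{N}
\mathcal N_\psi=\begin{cases}
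\dfrac{e^{2\psi}-1}{4\tau^2}-\dfrac{3\dot\psi}{2\tau}+\dfrac34\dot\psi^2-\sum_i\dot\sigma_i^2,&\tau\le1,\\[2mm]
\dfrac{e^{2\psi}-1}{\tau^2},&\tau>1 .\end{cases}
\end{equation}

\emph{The approximate solution.} Let $\mu=(\sum r_i^2/48)^{1/2}$, so that $p_i=1/4-r_i/8\mu$. By (A), (B) and Cauchy's estimate there is $\delta=\delta(B)\le1/8$ such that $\mu$ is holomorphic on $|x|<4\delta$, with
\begin{equation}\label{pos}
{\rm Re}\,\mu\ge c,\qquad {\rm Re}\,[\mu(1-p_i)]\ge c .
\end{equation}
Substitution shows that
\begin{equation}\label{star}
\sigma_{*i}=\frac{r_i\tau}8,\qquad \psi_*=\ln\frac{\mu\tau}{\sinh\mu\tau}
\end{equation}
solves $\ddot Y_*=\mathcal N[Y_*]$ in both ranges of $\tau$. At each fixed $x$ this is the Kasner-AdS solution \cite{Ren}.

For $\tau\ge1$ we have $\psi_*=-\mu\tau+\ln\tau+O(1)$ and $\psi_*-u_{*i}=-\mu(1-p_i)\tau+\frac34\ln\tau+O(1)$. Hence (\ref{pos}) gives
\begin{equation}\label{decay}
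|e^{2\psi}|+|e^{2\psi-2u_i}|\le Ce^{-c\tau}\qquad\text{if }\tau\ge1\text{ and }Y-Y_*=O(\epsilon\tau).
\end{equation}

To meet the initial conditions we set
\begin{equation}
\bar Y(\tau)=Y_*(\zeta),\qquad \zeta=(\sqrt\tau-\eta)^2 .
\end{equation}
Then $\bar Y$ obeys (\ref{data}) exactly, and
\begin{equation}\label{zeta}
0\le\tau-\zeta\le2\eta\sqrt\tau,\qquad\dot\zeta=1-\eta\tau^{-1/2},\qquad\ddot\zeta=\tfrac12\eta\tau^{-3/2}.
\end{equation}
We claim that for $|x|\le3\delta$
\begin{equation}\label{res}
\big|\mathcal N[\bar Y]+\epsilon\tau^{-3/2}\mathcal F[\bar Y]-\ddot{\bar Y}\big|\le C\epsilon\,\omega(\tau),\qquad
\omega=\min(\tau^{-1/2},\tau^{-3/2}).
\end{equation}

Take first $\tau\le1$. The term $\epsilon\tau^{-3/2}\mathcal F[0]=(\eta r_i\tau^{-3/2}/16,\,0)$ cancels $\ddot{\bar\sigma}_i$ exactly. The function $\bar Y$ and its $x$ derivatives are $O(\tau)$, so $\mathcal F[\bar Y]-\mathcal F[0]=O(\tau)$. Since $\psi_*$ is analytic in $\tau$ and is $O(\tau^2)$, equation (\ref{zeta}) gives
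\begin{equation}\label{close}
\partial_\tau^q(\bar\psi-\psi_*)=O(\eta\tau^{3/2-q})\quad(q=0,1,2),\qquad
\dot{\bar\sigma}_i-\dot\sigma_{*i}=O(\eta\tau^{-1/2}).
\end{equation}
Comparison with the equation for $Y_*$ now gives $\mathcal N_\psi[\bar Y]-\ddot{\bar\psi}=O(\eta\tau^{-1/2})$.

For $\tau>1$ the first three $\tau$ derivatives of $\psi_*$ are $O(1)$, $O(\tau^{-2})$ and $O(\tau^{-3})$. Therefore $\ddot{\bar Y}-\ddot Y_*=O(\eta\tau^{-3/2})$. By (\ref{structure}) and (\ref{decay}), both $\mathcal N[\bar Y]-\mathcal N[Y_*]$ and $\epsilon\mathcal F[\bar Y]$ are $O(\epsilon e^{-c\tau})$. This proves (\ref{res}).

\emph{The linearized operator.} Let $\mathcal N'_*$ be the linearization of $\mathcal N$ at $Y_*$, and let $\mathcal Ly=\ddot y-\mathcal N'_*y$. This is an ordinary differential operator in $\tau$ which depends holomorphically on $x$. From (\ref{N}) and (\ref{star}),
\begin{equation}
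\mathcal L=\mathcal L_0-M_1\partial_\tau-M_0,\qquad \int_0^\infty(|M_1|+\tau|M_0|)\,d\tau\le C .
\end{equation}
Here $\mathcal L_0$ acts as $\partial_\tau^2$ on $\sigma_i$ and as $\partial_\tau^2+\chi\,(\frac3{2\tau}\partial_\tau-\frac1{2\tau^2})$ on $\psi$.

The retarded Green function $G_0(\tau,s)$ of $\mathcal L_0$ is $\tau-s$ for $\sigma_i$. For $\psi$ it equals $\frac23s\,[(\tau/s)^{1/2}-s/\tau]$ when $s\le\tau\le1$, and it is linear in $\tau$ for $\tau>1$. In every case $|\partial_\tau G_0|\le1$. The Green matrix $G$ of $\mathcal L$ therefore satisfies
\begin{equation}
|\partial_\tau G(\tau,s)|\le1+\int_s^\tau\big(|M_1||\partial_\tau G|+|M_0||G|\big)(s',s)\,ds' .
\end{equation}
Since $|G(s',s)|\le s'\sup_{[s,s']}|\partial_\tau G|$, Gronwall's inequality gives
\begin{equation}\label{G}
|\partial_\tau G|\le C,\qquad|G|\le C(\tau-s)
\end{equation}
on $|x|<4\delta$. By Cauchy's estimate the first two $x$ derivatives of $G$ obey the same bounds on $|x|\le3\delta$.

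\emph{The function space.} The loss of $x$ derivatives in (\ref{system}) is controlled by a weighted norm on shrinking discs, of the kind used by Walter \cite{Walter}. Define
\begin{equation}
\nu(s)=\min(s,1/s)^{1/14},\qquad
d(\tau,x)=3\delta-|x|-\frac\delta{28}\int_0^\tau\nu(s)\frac{ds}s .
\end{equation}
The last term is smaller than $\delta$. The region $\Omega=\{\tau\ge\tau_0,\ d>0\}$ thus contains $|x|\le2\delta$ for all $\tau$, and $d<1$ in it. We use the Banach space of functions $g$ on $\Omega$ that are holomorphic in $x$ and continuous apart from a possible jump at $\tau=1$, with norm
\begin{equation}
\|g\|=\sup_\Omega\frac{d^{3/2}|g|}{\omega}.
\end{equation}
Put $y=\int_{\tau_0}^\tau G(\tau,s)g(s)\,ds$ and $\beta=\min(\tau^{5/4},\tau)$. Then
\begin{equation}\label{key}
|y|+d^{1/2}|y'|+d^{3/2}|y''|+\tau d^{1/2}|\dot y|\le C\beta\,\|g\| .
\end{equation}

To prove this, fix $(\tau,x)\in\Omega$ and write $d=d(\tau,x)$ and $\theta=1-s/\tau$. Integrating $\nu(s')/s'$ from $s$ to $\min(\tau,2s)$ gives
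\begin{equation}
d(s,x)\ge d+c\,\nu(s)\theta\ge c\,\nu(s)(d+\theta).
\end{equation}
Cauchy's estimate on a disc of radius $d(s,x)/2$ then yields, for $q=0,1,2$,
\begin{equation}
|\partial_x^qg(s,x)|\le C\|g\|\,\tilde\omega(s)\,(d+\theta)^{-3/2-q},\qquad
\tilde\omega=\omega\nu^{-7/2}=\min(s^{-3/4},s^{-5/4}).
\end{equation}
By (\ref{G}), the range $s<\tau/2$ contributes at most $C\|g\|\tau\int_0^\tau\tilde\omega\,ds\le C\beta\|g\|$ to $|\partial_x^qy|$ and to $\tau|\dot y|$. The range $s>\tau/2$ contributes to these two quantities at most $C\|g\|\tau^2\tilde\omega(\tau)$ times
\begin{equation}
\int_0^{1/2}\frac{\theta\,d\theta}{(d+\theta)^{3/2+q}}\qquad\text{and}\qquad
\int_0^{1/2}\frac{d\theta}{(d+\theta)^{3/2}}
\end{equation}
respectively. The first integral is $O(1)$, $O(d^{-1/2})$ and $O(d^{-3/2})$ for $q=0,1,2$, and the second is $O(d^{-1/2})$. Since $\tau^2\tilde\omega\le\beta$, we obtain (\ref{key}).

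\emph{Convergence.} The function $Y=\bar Y+y$ obeys (\ref{data}), and it solves (\ref{system}) if $g=T(g)$, where
\begin{equation}
T(g)=\mathcal N[Y]-\mathcal N'_*y+\epsilon\tau^{-3/2}\mathcal F[Y]-\ddot{\bar Y}.
\end{equation}
By (\ref{res}), $\|T(0)\|\le C_1\epsilon$ for some $C_1(B)$. Let $\|g\|\le2C_1\epsilon$, and let $\hat g$ be a variation of unit norm, with corresponding $\hat y$. The variation of $T$ is
\begin{equation}\label{DT}
(\mathcal N'[Y]-\mathcal N'_*)\hat y+\epsilon\tau^{-3/2}\mathcal F'[Y]\hat y .
\end{equation}

For $\tau\le1$, equations (\ref{close}) and (\ref{key}) give $|\psi-\psi_*|\le C\epsilon\tau^{5/4}$ and $|\dot Y-\dot Y_*|\le C\epsilon\tau^{-1/2}d^{-1/2}$. The first term of (\ref{DT}) is therefore at most
\begin{equation}
C\tau^{-2}|\psi-\psi_*||\hat y|+C|\dot Y-\dot Y_*||\dot{\hat y}|\le C\epsilon\big(\tau^{1/2}+\tau^{-1/4}d^{-1}\big).
\end{equation}
Each term of (\ref{structure}) contains at most two $x$ derivatives in all. By (\ref{key}) the second term of (\ref{DT}) is then at most $C\epsilon\tau^{-3/2}\beta d^{-3/2}=C\epsilon\tau^{-1/4}d^{-3/2}$.

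For $\tau>1$ we have $Y-Y_*=O(\epsilon\tau)$, so (\ref{decay}) applies. The two terms are at most $C\epsilon e^{-c\tau}$ and $C\epsilon\tau^{3/2}e^{-c\tau}d^{-3/2}$.

All these bounds are at most $C\epsilon\,\omega d^{-3/2}$. For small $\epsilon$, therefore, $T$ maps the ball $\|g\|\le2C_1\epsilon$ into itself with Lipschitz constant $C\epsilon<1/2$. The iterates of $T$ starting from $g=0$ converge geometrically to a fixed point. The iteration preserves reality for real $x$, the condition $\sum\sigma_i=0$, and the equality $u_2=u_3$ in the spherical case. We have obtained a solution of (\ref{system}) for \emph{all} $\tau\ge\tau_0$ and $|x|\le2\delta$, with
\begin{equation}\label{error}
Y-Y_*=O\big(\epsilon(\sqrt\tau+\tau)\big).
\end{equation}

\emph{The constraints.} On each side of $\tau=1$, equation (\ref{system}) is an analytic quasilinear first-order system for $(Y,\dot Y,Y')$ in Cauchy-Kovalevskaya form. For such a system, a solution that is continuously differentiable in $\tau$ and holomorphic in $x$ coincides locally with the analytic solution having the same data \cite{Nishida}. So $Y$ is analytic on $[\tau_0,1]$ and on $[1,\infty)$.

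Let $Z_{AB}={}^{(5)}G_{AB}-6g_{AB}/\ell^2$, and let $\perp$ denote the unit normal to the slices. Then $Z_{\perp\perp}=\mathcal H/2N^2$, and (\ref{system}) states that $Z^\mu{}_\nu=(3\chi/2-1)Z_{\perp\perp}\delta^\mu_\nu$. The Bianchi identity for $Z_{AB}$ is thus a linear homogeneous Cauchy-Kovalevskaya system for $Z_{\perp\perp}$ and $Z_{\perp\mu}$. These vanish at $\tau_0$ because $R=0$ and (\ref{junction}) holds. They therefore vanish up to $\tau=1$. They contain only first $\tau$ derivatives, so they are continuous at $\tau=1$ and vanish beyond it too.

Hence $Z_{AB}=0$. In particular the $u_i$ solve the unmodified equations (\ref{u}), and so they are analytic across $\tau=1$.

\section{The bulk singularity}

Now let $x$ be real with $|x|\le\delta$, at a point where the static brane metric is regular. By (\ref{u}) and (\ref{decay}), $\ddot v_i=O(e^{-c\tau})$ for $\tau\ge1$. Together with (\ref{error}) this gives
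\begin{equation}\label{asym}
\dot v_i=-\lambda_i(x)+O(e^{-c\tau}),\qquad\lambda_i=\mu p_i+O(\epsilon).
\end{equation}
These estimates hold on the complex disc $|x|\le3\delta/2$, so they may be differentiated in $x$. Put $\lambda=\sum\lambda_i$ and $\tilde p_i=\lambda_i/\lambda$. The limit of $\mathcal H=0$ is $\lambda^2=\sum\lambda_i^2$, and therefore
\begin{equation}\label{kasner}
\sum_i\tilde p_i=\sum_i\tilde p_i^2=1,\qquad\tilde p_i=p_i+O(\epsilon)<1 .
\end{equation}

The length remaining along a $\tau$ line is $D=\int_\tau^\infty N\,d\tau$, which is asymptotic to $N/\lambda$. The scale factors $e^{v_i}$ thus behave as $D^{\tilde p_i}$. By (\ref{decay}) and (\ref{error}) the total length is
\begin{equation}\label{depth}
D(\tau_0)=\frac\ell4\Big[\int_{\tau_0}^\infty\frac{\mu\,d\tau}{\sinh\mu\tau}+O(\epsilon)\Big]
=\frac\ell4\Big[\ln\frac2{\mu\tau_0}+O(\epsilon)\Big]=y_*+O(\epsilon\ell),
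\end{equation}
where we used $\mu\tau_0=\ell^2E/4\sqrt3$.

It remains to compute the curvature, which we do in the orthonormal frame of (\ref{bulk}). From (\ref{asym}), $DK^i{}_i\to-\tilde p_i$. The products $De^{-v_i}$ decay exponentially, while the $x$ derivatives of $v_i$ grow at most linearly. Hence the intrinsic curvature of the slices and the Codazzi components ${}^{(5)}R_{\perp j1j}$ are $o(D^{-2})$. The Gauss equation gives $D^2\,{}^{(5)}R^{im}{}_{im}\to-\tilde p_i\tilde p_m$ for $i\ne m$. The field equations then give $D^2\,{}^{(5)}R^{\perp i}{}_{\perp i}\to\tilde p_i(1-\tilde p_i)$. Thus
\begin{equation}\label{kret}
\lim_{\tau\to\infty}D^4\,{}^{(5)}R_{ABCD}{}^{(5)}R^{ABCD}
=4\sum_{i<m}\tilde p_i^2\tilde p_m^2+4\sum_i\tilde p_i^2(1-\tilde p_i)^2 .
\end{equation}
This vanishes only if every $\tilde p_i$ is $0$ or $1$, which (\ref{kasner}) forbids. Finally, $\int^\infty Ne^{-v_0}d\tau$ converges, so null curves at fixed $x$ run from the singularity to the brane in finite Killing time. We have proved the following.

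\medskip\noindent\textbf{Theorem.} \emph{For each $B$ there are $\epsilon_0,\delta>0$ with the following property. Let a static cylindrical or spherical brane metric with $R=0$ satisfy (A) and (B), and let $\epsilon=\ell/(L^2\sqrt{E_0})\le\epsilon_0$. Then (\ref{bulk}) is an exact analytic vacuum bulk for $|x|\le\delta$ and all $\tau\ge\tau_0$. It satisfies the junction condition and obeys (\ref{error}). It ends at depth $y_*+O(\epsilon\ell)$, measured along the $\tau$ lines, in a naked singularity with Kasner exponents $p_i+O(\epsilon)$, where the Kretschmann scalar diverges as in (\ref{kret}).}
\medskip

By Cauchy-Kovalevskaya uniqueness in Gaussian coordinates, any other analytic vacuum bulk for the same brane is isometric to this one near the brane. The isometry continues analytically along the $\tau$ lines. In any such bulk these lines are therefore incomplete, unless a further piece of brane cuts them short. In this sense we say that \emph{the} bulk is singular.

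An exact solution provides a check. The planar AdS black brane of negative mass,
\begin{equation}
ds^2=V d\alpha^2+\frac{dr^2}V+r^2(-dt^2+dz^2+d\phi^2),\qquad V=\frac{r^2}{\ell^2}+\frac m{r^2},\quad m>0,
\end{equation}
here doubly Wick rotated, contains a brane with $(dr/d\xi)^2=m/r^2$, where $\xi$ is proper radial distance. On it $R^i{}_i=(m/r^4)(-1,3,-1,-1)$. Equation (\ref{main}) gives $p_i=(\frac12,-\frac12,\frac12,\frac12)$, which are the exponents at $r=0$. It also gives $y_*=\frac\ell4\ln(4r^4/\ell^2m)$, in agreement with $\int_0^rdr/\sqrt V$ for $r^4\gg\ell^2m$.

For a linear equation of state the hypotheses reduce to an inequality at one point. Let $R^i{}_i=w_iE$ on a cylindrical brane. Condition (B) holds for some $B$ provided no $w_i$ equals $-\sqrt3/2$. Put $H_j=da_j/d\xi$, $H=\sum H_j$ and $h^2=\sum H_j^2$. Equations (\ref{ricci}) with $R=0$, and the Bianchi identity, give
\begin{equation}\label{ode}
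w_1E=\sum_{j<n}H_jH_n,\qquad \frac{dH_j}{d\xi}=-HH_j-w_jE,\qquad
\frac{dE}{d\xi}=-E\sum_j\Big(1-\frac{w_j}{w_1}\Big)H_j .
\end{equation}
Since $w_1\neq0$, the $H_j$ obey a closed homogeneous quadratic system. About any point they therefore extend to a complex disc of radius $L=c_w/h$, with $|H_j|\le2h$. Here $h$ is evaluated at the centre and $c_w$ depends only on the $w_i$. The last equation in (\ref{ode}) bounds $|E|/E_0$ on this disc. So (A) holds with $B$ depending only on the $w_i$, and there is a constant $C_w$ such that \emph{the bulk is singular beneath every point at which}
\begin{equation}\label{crit}
E\ge C_w\ell^2h^4 .
\end{equation}

Suppose that the brane extends over $0\le\xi<\infty$. Summing (\ref{ode}) gives $dH/d\xi=-(H^2+h^2)/2$. A negative $H$ would diverge at finite $\xi$, so $0\le H\le2/\xi$. It follows that $\int_\xi^{2\xi}h^2d\xi\le4/\xi$, and hence $h\le4/\xi$ along a sequence tending to infinity. By (\ref{crit}), \emph{if $\xi^4E\to\infty$ then the bulk is singular for every value of $\ell$.}

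\section{Application to Einstein-Maxwell type solutions}

The solutions of \cite{KN} have the form
\begin{equation}
ds^2=-e^{2f}dt^2+e^{2K-2f}(d\rho^2+dz^2)+W^2e^{-2f}d\phi^2 ,
\end{equation}
with $R^0{}_0=R^1{}_1=-R^2{}_2=-R^3{}_3=-e^{2f-2K}(Wf')'/W$. Thus all $|w_i|=1/2$, and\footnote{We fix the sign of $U$ by (\ref{UP}), so that a real electric field corresponds to $U>0$. The explicit expressions in \cite{KN} carry the opposite sign. Both signs are covered here.}
\begin{equation}\label{pEM}
p_0=p_1=\frac{1+\sqrt3\,{\rm sgn}\,U}4,\qquad p_2=p_3=\frac{1-\sqrt3\,{\rm sgn}\,U}4 .
\end{equation}
The limit (\ref{kret}) is then $15/8+O(\epsilon)$.

The three families are listed below, the third being split according to its parameter $a$. In each row $\Lambda$ is a length for which $h\Lambda$ stays bounded as $\rho\to\infty$.
\begin{equation*}
\begin{array}{c|c|c|c|c}
W&K&e^{-f}&\Lambda&\Lambda^4E\\\hline
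\rho&m^2\ln\rho&\ |c_1\rho^{-m}+c_2\rho^m|/2m\ &\ \rho e^{K-f}\ &\ 2|c_1c_2|\rho^{2+2m^2}\\
\rho&0&|c_1\ln\rho+c_2|&\rho e^{-f}&2c_1^2\rho^2\\
1&b&\rho&e^b\rho^2&2e^{2b}\rho^4\\
1&\ a\rho+b,\ a>0\ &\rho&\rho e^{K}&2e^{2K}
\end{array}
\end{equation*}
Unless the metric is Ricci flat, the last column diverges, and (\ref{crit}) holds for all large $\rho$. \emph{Each of these solutions therefore has a naked bulk singularity beneath its entire far region, for all values of its parameters and of $\ell$.} The exponents tend to (\ref{pEM}) as $\rho\to\infty$.

The remaining cases are $a<0$ and the regions inside a zero of $e^{-f}$. These have finite radial width, and (\ref{crit}) applies at any given point of them once $\ell$ is small enough.

The bulk singularity need not be inherited from a singularity on the brane. Melvin's universe \cite{Melvin} is regular everywhere. It has $w_i=\frac12(-1,1,-1,1)$ and $E\sim\xi^{-8/3}$, so as a vacuum brane it too has a singular bulk for every $\ell$.

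We turn to the tidal black hole \cite{DMPR},
\begin{equation}
ds^2=-Vdt^2+\frac{dr^2}V+r^2d\Omega^2,\qquad V=1-\frac{2M}r+\frac Q{r^2},
\end{equation}
with $M\ge0$, $Q<M^2$ and $Q\neq0$. It has $R^i{}_i=(Q/r^4)(-1,-1,1,1)$ and a horizon at $r_+=M+\sqrt{M^2-Q}$. For any $r_c>r_+$ put $r=r_c(1+x/2)$ and $L=r_c/2$. After rescaling $t$,
\begin{equation}
e^{2a_0}=e^{-2a_1}=V,\qquad e^{a_2}=2+x,\qquad \epsilon=\ell\sqrt{8/|Q|}.
\end{equation}
Since $M\le r_+$ and $|Q|\le r_+^2$, conditions (A) and (B) hold with a universal $B$. The zero of $V$ does no harm, because (A) involves only $V$, $V'$ and powers of $2+x$.

The theorem therefore applies at every $r_c$ as soon as $|Q|\ge C_0\ell^2$, with $C_0$ universal. In the variable $\tau/\tau_0$ the gauge (\ref{bulk}) makes no reference to $r_c$. By uniqueness the local solutions agree on overlaps. Taking $r_c$ close to $r_+$ shows that the $u_i$ are analytic across $r=r_+$.

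At $V=0$, equations (\ref{F}) give
\begin{equation}
F_0=F_1=e^{2\psi-2u_1}\Big[L^2R^0{}_0-\frac{V'}2\big(3u_0'-u_1'+u_2'+u_3'+\psi'\big)\Big].
\end{equation}
By (\ref{data}) and (\ref{u}), $u_0=u_1$ at $r_+$ for all $\tau$, so $(e^{2u_1}-e^{2u_0})/V$ is analytic there. The bulk metric is thus regular at $r_+$ in Eddington-Finkelstein coordinates, and the horizon continues into the bulk.

For $r>r_+$ the Kretschmann scalar is a sum of squares, one of which is $4({}^{(5)}R^{23}{}_{23})^2$. The limit $D^2\,{}^{(5)}R^{23}{}_{23}\to-\tilde p_2^2\ne0$ is uniform as $r\to r_+$. By continuity the scalar diverges along the horizon as well.

We conclude that \emph{for $|Q|\ge C_0\ell^2$, whatever the mass, a naked singularity lies beneath the whole exterior of the tidal black hole, and the horizon ends on it.} Its depth is
\begin{equation}
\frac\ell4\Big[\ln\frac{4\sqrt3\,r^4}{\ell^2|Q|}+O\big(\ell/\sqrt{|Q|}\big)\Big],
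\end{equation}
and its exponents are (\ref{pEM}), with ${\rm sgn}\,U={\rm sgn}\,Q$, up to $O(\ell/\sqrt{|Q|})$. This establishes, for large $|Q|/\ell^2$, the singularity suspected in \cite{CRSS}. The horizon spheres shrink to zero size for $Q<0$ and grow without bound for $Q>0$, which matches the trends seen there numerically near the brane.

\section{Discussion and summary}

We have given the general static cylindrical vacuum brane of the form (\ref{brane}) and followed its bulk, under (A), (B) and $\epsilon\le\epsilon_0$, from the brane to its end. The correspondence between Einstein-Maxwell metrics and vacuum branes is exact in four dimensions. For the solutions of \cite{KN} of infinite extent, and for tidal black holes with $|Q|\ge C_0\ell^2$, its five-dimensional counterpart contains a naked singularity. In particular, a tidal charge comparable to $M^2$ is incompatible with a regular analytic vacuum bulk when $M\gg\ell$. Avoiding this requires a change in the model, such as bulk matter or a second brane above the singularity.

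Rigorous results on inhomogeneous Kasner singularities in cosmology typically start from data at the singularity \cite{AR} or close to a Kasner solution \cite{FRS}. Here the data lie on the brane, where the bulk is nearly AdS, and the estimates are uniform in the number of AdS radii that separate the brane from the singularity.

Several questions remain. We have not evaluated the constants $\epsilon_0$ and $C_0$, and uniqueness was used only in the analytic class. The theorem says nothing when $E\lesssim\ell^2/L^4$. This is the size of the Weyl term in the large regular black holes found numerically in \cite{FW}, so we expect, but have not proved, that the powers in our threshold are optimal. Finally, in the exceptional cases $P=0$, $U>0$ and $P=4U$, $U<0$, the leading solution (\ref{star}) is the AdS black brane or the AdS soliton. Both are locally regular, and the fate of the bulk then depends on the corrections of order $\epsilon$.

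\end{document}
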